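# Effective descent morphisms of locales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the descent morphisms and the effective descent morphisms of locales. A locale map is of effective descent if and only if all its pullbacks reflect locally closed sublocales and reflect complemented sublocales. It suffices to test two explicit sublocales of Cantor space over one Boolean algebra. For maps of Polish spaces the answer is the topological one, together with a Cantor-set lifting condition that is not automatic. It follows that effective descent morphisms of locales are not closed under countable products, and that recognising them is Π¹₂-complete. The same method characterises the fixed points of van der Schaaf's adjunction for relations with open cones.

## 1. Introduction

### The problem and previous results

A map p: X → Y is of *effective descent* if objects over Y are the same as objects over X with an action of the equivalence relation X ×_Y X. This property makes a quotient by an equivalence relation usable, and it underlies the representation of toposes by localic groupoids.

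For topological spaces, Day and Kelly [DK] characterised the descent morphisms, and Reiterman and Tholen [RT] characterised the effective ones. For locales, the known results are sufficient conditions. The following maps are of effective descent:

- open surjections (Joyal and Tierney [JT], 1984);
- proper surjections (Vermeulen [Ve], 1994);
- triquotient maps, which include both (Plewe [Pl], 1997).

On the side of relations, Kock [Ko] proved that a closed equivalence relation with open projections is effective. Van der Schaaf [vdS] extended this to a sufficient condition for a relation with open projections to be recoverable from its cones, and left the exact condition open.

To my knowledge, no localic counterpart of the Day–Kelly or Reiterman–Tholen theorem has been known. We prove both, for arbitrary locales. We work in ZFC and make no claim of constructive validity.

### Results

Say that a sublocale has **type 1** if it is closed, **type 2** if it is locally closed, and **type ∞** if it is complemented in the lattice of sublocales. A map p **stably reflects** type i if, for every pullback p′: X′ → Y′ of p, a sublocale S ⊆ Y′ has type i whenever p′⁻¹S does.

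Let K = 𝒫(ω) be Cantor space and let Fin ⊆ K be the set of finite sets. Put

D₁ = {a : |a| = 1},  D₂ = {a : |a| = 0 or 2},  D_∞ = K ∖ Fin.

We identify a nontrivial complete Boolean algebra B with the nonempty locale whose frame is B. Say that p **passes test i** if, for every such B and every map f: B × K → Y, the preimage of D_i in X ×_Y (B × K) does not have type i.

**Theorem A.** For a locale map p, the following are equivalent.

- (a) p is a descent morphism.
- (b) p stably reflects closed sublocales.
- (c) p passes test 1.

**Theorem B (main theorem).** For a locale map p, the following are equivalent.

- (a) p is an effective descent morphism.
- (b) p stably reflects locally closed sublocales and stably reflects complemented sublocales.
- (c) p passes tests 2 and ∞.

Suppose X and Y have presentations with at most κ generators and relations, where κ is infinite. Then in both theorems it suffices to test the single algebra B_κ of regular open subsets of κ^ω. If X and Y are countably presented, it suffices to test the one-point locale.

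Countably presented locales are the same as quasi-Polish spaces, a class that includes all Polish spaces. For these, the tests become the following lifting conditions.

- **(L₁)** If y_n → y, there are n₀ < n₁ < ⋯ and x_j → x with px_j = y_{n_j} and px = y.
- **(L₂)** Suppose y_{n,m} → y_n for each n, and y_n → y. Then there are n₀ < n₁ < ⋯, indices m(j,0) < m(j,1) < ⋯ for each j, and points x_{j,k} → x_j → x lying over y_{n_j, m(j,k)}, y_{n_j} and y.
- **(L_∞)** For each continuous f: K → Y there are continuous h: K → K and g: K → X with h⁻¹(Fin) = Fin and pg = fh.

Constant sequences show that (L₂) implies (L₁), and that (L₁) implies surjectivity.

**Theorem C.**

1. A map of quasi-Polish spaces is a descent morphism in **Loc** iff it is one in **Top**, iff it satisfies (L₁). It is of effective descent in **Top** iff it satisfies (L₂), and in **Loc** iff it satisfies (L₂) and (L_∞).
2. Neither of (L₂) and (L_∞) implies the other. In particular, some map of Polish spaces is of effective descent in **Top** but not in **Loc**.
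3. Descent morphisms of locales are closed under arbitrary products. Effective descent morphisms of locales are not closed under countable products.
4. For maps of Polish spaces, descent and effective descent in **Loc** are Π¹₂-complete properties.

Triquotient maps are closed under products [Pl], so (3) is a structural difference between Plewe's class and the full class. Theorem D in Section 8 gives the exact condition left open in [vdS].

### Method

Every locale becomes quasi-Polish after a collapse forcing. There we construct the descended space by a sequential version of the Reiterman–Tholen argument. We must then show that this space is quasi-Polish, since otherwise its topological pullback need not be its localic pullback. Hurewicz's theorem identifies the obstruction as the failure of (L_∞). Finally we return to the ground model by Joyal–Tierney descent.

The use of collapse forcing for locales goes back to [JT]; see also [Ba, MW]. The analogy with descriptive set theory is developed in [C2].

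## 2. Quoted results

### Descent

A *descent datum* for p: X → Y is a map e: E → X with a map ξ: E ×_Y X → E satisfying

eξ(u,x) = x,  ξ(u,eu) = u,  ξ(ξ(u,x),x′) = ξ(u,x′).

Each Z → Y gives a datum X ×_Y Z. Data isomorphic to these are called *effective*. The map p is a *descent morphism* if this comparison functor is fully faithful. It is an *effective descent morphism* if the functor is an equivalence.

Descent morphisms are exactly the pullback-stable regular epimorphisms, and effective descent morphisms are stable under pullback [JaT, ST]. By full faithfulness, pullback along a descent morphism is injective on sublocales. We also use the following.

- Open surjections of locales are of effective descent [JT]. In particular, this holds for B × Y → Y.
- Preimages preserve open sublocales, closed sublocales, and finite meets and joins of sublocales. Hence they preserve each type. The meet of two dense sublocales is dense [PP].
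- A sublocale of Y is exponentiable in **Loc**/Y iff it is locally closed [N1]. The same holds for subspaces in **Top** [N2].

### Quasi-Polish spaces

A subset of a space is **Π⁰₂** if it has the form {x : ∀n (x ∈ U_n ⇒ x ∈ V_n)} with U_n and V_n open. In metrisable spaces this means G_δ. A space is *quasi-Polish* if it is homeomorphic to a Π⁰₂ subset of 𝕊^ω, where 𝕊 is the Sierpiński space.

- **(Q1)** Quasi-Polish spaces form, up to equivalence, the full subcategory of countably presented locales [He]. Consequently their countable limits agree in **Top** and **Loc**. The Π⁰₂ subset above is the sublocale given by the relations U_n ≤ V_n. In particular, it is closed or locally closed as a sublocale iff it is so as a subset.
- **(Q2)** A subspace of a quasi-Polish space is quasi-Polish iff it is Π⁰₂ [dB, C1].
- **(Q3)** Quasi-Polish spaces are standard Borel. Each nonempty one admits a continuous open surjection δ from ω^ω, and a subset Z is Π⁰₂ iff δ⁻¹Z is [dB, C1].

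We use **Hurewicz's theorem** [Ke, 21.18]: if Z is a coanalytic subset of a Polish space and is not G_δ, then there is a Cantor set C in which C ∩ Z is countable and dense.

### Forcing

For a locale X and a forcing extension V[G], let X^G be the locale of V[G] with the same generators and relations. We use the same notation for maps and opens. The following is the Boolean case of the equivalence between locales in Sh(B) and locales over B ([JT], [Jo, C1.6]; see also [Ba, §3]).

- **(F)** The category of B-names for locales, with names for maps modulo forced equality, is equivalent to **Loc**/B. The equivalence matches opens with opens and sublocales with sublocales, and it sends X^G to B × X.

Thus X ↦ X^G is independent of the presentation. It preserves products, pullbacks, sublocales and their types, and it is compatible with iterated extensions. Every open of X^G is a join of opens u^G with u ∈ 𝒪X.

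For nonzero b ∈ B, the projection b × X → X is an open surjection. So u^G ≤ v^G implies u ≤ v, and S^G = T^G implies S = T for sublocales S and T.

Call B **adequate** for X if it forces some ground-model presentation of X to be countable. Then X^G is quasi-Polish. The algebra B_κ is adequate for every locale with a presentation of size at most κ.

Finally, we use **Shoenfield's theorem**: Π¹₂ statements are absolute between a model of ZFC and its forcing extensions.

## 3. The lifting conditions

**Lemma 1.** For a Π⁰₂ subset A of a quasi-Polish space P, the following are equivalent.

- (i) P ∖ A is Π⁰₂.
- (ii) A is a complemented sublocale.
- (iii) There is no nonempty countable Q ⊆ P in which both Q ∩ A and Q ∖ A are dense.

*Proof.* (i)⇒(ii). The join of the sublocales A and P ∖ A contains every point, so it is P. Their meet is countably presented and has no points, so it is empty.

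(ii)⇒(iii). The complement C of A contains every point outside A. Given such a Q, let F be its closure. Then A ∩ F and C ∩ F are disjoint dense sublocales of the nonempty locale F, which is impossible.

(iii)⇒(i). Let U be the union of those members N of a countable base for which N ∩ A is Σ⁰₂. Then U ∩ A is Σ⁰₂. Suppose F = P ∖ U is nonempty.

If a basic open N has N ∩ F contained in A or disjoint from A, then N ∩ A is Σ⁰₂, so N misses F. Hence both F ∩ A and F ∖ A are dense in F. The union of countable dense subsets of these two sets contradicts (iii). So U = P. ∎

**Lemma 2.** A coanalytic subset Z of a quasi-Polish space P fails to be Π⁰₂ iff g⁻¹Z = Fin for some continuous g: K → P.

*Proof.* By the Baire category theorem Fin is not G_δ, which gives one direction. For the other, take δ as in (Q3) and apply Hurewicz's theorem to δ⁻¹Z. Cantor space is countable dense homogeneous, so the resulting pair (C, C ∩ δ⁻¹Z) is homeomorphic to (K, Fin). Compose this homeomorphism with δ. ∎

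We will use the following observation several times. Suppose y_{n,m} → y_n → y in a first countable space, and let (N_i) be a base of open neighbourhoods of y. Delete finitely many terms from row n so that the whole row lies in each N_i with i ≤ n and y_n ∈ N_i. After reindexing the rows, y_{n,m} → y as n → ∞, uniformly in m. Therefore

(∗) f(∅) = y, f({n}) = y_n, f(a) = y_{n,m} if n < m are the two least elements of a

defines a continuous map on K.

**Lemma 3.** Let p: X → Y be a map of quasi-Polish spaces and let i ∈ {1, 2, ∞}. Then (L_i) holds iff, for every continuous f: K → Y, the preimage of D_i in P = X ×_Y K does not have type i. Moreover, (L_i) is a Π¹₂ statement about a code for p.

*Proof.* Let P_n ⊆ P be the preimage of {a : |a| = n}. Each set P₀ ∪ ⋯ ∪ P_n is closed.

*Case i = 1.* The set P₁ fails to be closed iff some sequence (x_j, {n_j}) in P converges to a point (x, ∅). This says that a subsequence of f({n}) → f(∅) lifts. Every convergent sequence arises in this way, by taking f(∅) = y and f(a) = y_{min a}.

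*Case i = 2.* The set A = P₀ ∪ P₂ is locally closed iff cl(A) ∖ A = P₁ ∩ cl(P₂) is closed. This fails iff some point of P₀ is a limit of points of P₁, each of which is a limit of points of P₂. After passing to subsequences, such a configuration has the form

(x_{j,k}, {n_j, m(j,k)}) → (x_j, {n_j}) → (x, ∅),

with n_j increasing in j and m(j,k) increasing in k. This is exactly a lift, as in (L₂), of f({n,m}) → f({n}) → f(∅). By (∗), every double sequence arises from some f after deleting finitely many terms of each row.

*Case i = ∞.* By Lemma 1, the preimage of D_∞ is not complemented iff the preimage P_fin of Fin is not Π⁰₂. By Lemma 2, this holds iff some continuous (g,h): K → P pulls P_fin back to Fin. That is the conclusion of (L_∞).

*Complexity.* Code X and Y as Π⁰₂ subsets of 𝕊^ω, and code maps by the preimages of subbasic opens. Conditions (L₁) and (L₂) have the form "for every sequence there is a sequence" with a Borel matrix. The statement that f maps K into Y is Π¹₁. By Lemma 1(iii), non-complementedness is witnessed by a sequence of points satisfying a Borel condition. So (L_∞) is also Π¹₂. ∎

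## 4. Descending spaces

**Proposition 4.** Let p: X → Y be a map of second countable spaces satisfying (L₂). Then every descent datum (E, e, ξ) in **Top** is isomorphic to X ×_Y Z for a space Z over Y. If E is second countable, Z can be taken second countable.

*Proof.* Let Z be the quotient of the set E by the equivalence relation u ∼ ξ(u,x). Let q: E → Z and r: Z → Y be the induced functions. The descent equations show that (e,q): E → X ×_Y Z is a bijection compatible with the actions. Write ⟨x,z⟩ for its inverse. We must topologise Z so that r is continuous and this bijection is a homeomorphism.

Assume first that E is second countable. Write z_n ⇝ z if both of the following hold:

- rz_n → rz;
- whenever n₀ < n₁ < ⋯ and x_j → x lies over rz_{n_j} → rz, we have ⟨x_j, z_{n_j}⟩ → ⟨x,z⟩.

This relation passes to subsequences. It has four further properties.

**(1)** *If u_n → u in E, then qu_n ⇝ qu.* This follows from continuity of ξ. In particular, constant sequences satisfy z ⇝ z.

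**(2)** *If z_n ⇝ z, then some subsequence, together with its limit, lifts to a convergent sequence in E.* This follows from (L₁).

**(3)** *If z_{n,m} ⇝ z_n for each n and z_n ⇝ z, then z_{n_j,m_j} ⇝ z for some n₀ < n₁ < ⋯ and some m_j.* Apply (L₂) to the images in Y. By the definition of ⇝, the lifts give points u_{j,k} → u_j → u in E. First countability gives k_j with u_{j,k_j} → u. Now apply (1).

Define cl(A) = {z : z_n ⇝ z for some z_n ∈ A}. This operator is inflationary by (1), preserves finite unions by passage to subsequences, and is idempotent by (3). So it is the closure operator of a topology on Z. The map r is continuous by definition, and q is continuous by (1). Applying (3) with z_n = z gives the fourth property.

**(4)** *If A₀ ⊇ A₁ ⊇ ⋯ and z ∈ cl(A_n) for all n, then z_j ⇝ z for some z_j ∈ A_j.*

*Z is second countable.* Let 𝒰 be a countable base of E closed under finite unions. We show that the interiors of the sets q(U), for U ∈ 𝒰, form a base of Z.

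Let z ∈ O with O open, and write q⁻¹O as an increasing union of sets U_n ∈ 𝒰. Suppose z is interior to no q(U_n). By (4), there are z_j ∉ q(U_j) with z_j ⇝ z. By (2), a subsequence lifts to a sequence converging to some u over z. This u lies in some U_n. Hence z_j ∈ q(U_n) for infinitely many j, a contradiction.

*The bijection is a homeomorphism.* It is continuous, and it now suffices to check that its inverse is sequentially continuous. Let (x_n, z_n) → (x,z) in X ×_Y Z. Apply (4) to A_n = {z_k : k ≥ n}. This gives a subsequence with z_{k_j} ⇝ z, and hence ⟨x_{k_j}, z_{k_j}⟩ → ⟨x,z⟩. The same argument applies to every subsequence of the original sequence. Therefore ⟨x_n, z_n⟩ → ⟨x,z⟩.

*General E.* Let N range over a countable base of X. For U open in E, let U_N be the largest open set with U_N ×_Y N ⊆ ξ⁻¹U. Then ξ⁻¹U = ⋃_N (U_N ×_Y N).

Close the family consisting of U and the sets e⁻¹N under the operations (–)_N. The result generates a second countable topology that contains U and for which e and ξ are continuous. The topology of E is the join of these topologies. Each descends to Z by the case already proved, and the join of the descended topologies pulls back to the topology of E. ∎

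**Proposition 5.** Let p be a map of quasi-Polish spaces satisfying (L₂) and (L_∞). Then every quasi-Polish descent datum E for p is effective in **Loc**.

*Proof.* Take a second countable Z as in Proposition 4. By (Q1), it suffices to prove that Z is quasi-Polish.

First, Z is T₀. If z and z′ are topologically indistinguishable, then rz = rz′. For any x over this point, ⟨x,z⟩ and ⟨x,z′⟩ are indistinguishable in E. So z = z′.

Choose an embedding j: Z → 𝕊^ω, and use (r,j) to regard Z as a subspace of Y × 𝕊^ω. Its preimage under the surjection

p × 1: X × 𝕊^ω → Y × 𝕊^ω

is homeomorphic to E, so it is Π⁰₂ by (Q2). The complement of Z is therefore a continuous image of a Borel set, and Z is coanalytic.

Suppose Z is not Π⁰₂. By Lemma 2, some (f,f′): K → Y × 𝕊^ω pulls Z back to Fin. Take g and h for f as in (L_∞). Then (g, f′h) pulls the Π⁰₂ set (p × 1)⁻¹Z back to h⁻¹(Fin) = Fin, which is impossible. So Z is Π⁰₂, and hence quasi-Polish. ∎

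## 5. Transfer to arbitrary locales

**Proposition 6.** For a locale map p: X → Y and i ∈ {1, 2, ∞}, the following are equivalent.

- (i) p passes test i.
- (ii) Every B adequate for X and Y forces that p^G satisfies (L_i).
- (iii) Some B adequate for X and Y forces this.

*Proof.* (i)⇒(ii). Suppose not. By Lemma 3, there are a nonzero b ∈ B and a name for a map K → Y^G such that b forces the preimage of D_i to have type i. By (Q1), K^G and D_i^G are the Cantor space of V[G] and its subset D_i. So (F) turns this name into a map b × K → Y violating test i.

(ii)⇒(iii). Adequate algebras exist.

(iii)⇒(i). Let B be as in (iii), and suppose f: B′ × K → Y violates test i. Take mutually generic filters G on B and H on B′.

By (F), the model V[H] contains a map K → Y^H for which the preimage of D_i has type i. This persists in V[H][G]. There the locales are quasi-Polish, so (L_i) fails by Lemma 3.

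On the other hand, (L_i) holds in V[G], and it is a Π¹₂ statement about a code in V[G]. By Shoenfield's theorem it holds in V[G][H] = V[H][G]. This is a contradiction. ∎

For a given B, the proof of (i)⇒(ii) uses only tests over nonzero elements b of B, and b may be shrunk. Every nonzero element of B_κ lies above one that is isomorphic to B_κ as a locale. So it suffices to test B_κ, as claimed after Theorem B. If X and Y are countably presented, the two-element algebra is adequate, and test i is simply (L_i).

**Lemma 7.** Let m: Z → Y be a locale map and let u ∈ 𝒪Z. If u^G is the preimage of an open of Y^G, then u is the preimage of an open of Y.

*Proof.* Let w = ⋁{v ∈ 𝒪Y : m⁻¹v ≤ u}. The given open of Y^G is a join of opens v^G. Each of these satisfies (m⁻¹v)^G ≤ u^G, so v ≤ w. Hence u^G ≤ (m⁻¹w)^G, and therefore u = m⁻¹w. ∎

## 6. Proofs of Theorems A and B

In both theorems, **(b)⇒(c)** holds for the same reason. In every extension, D₁ is not closed, D₂ is not locally closed, and D_∞ is not complemented (Lemma 1). By (F), the sublocale B × D_i of B × K does not have type i. By (b), neither does its preimage.

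### Proof of Theorem A

**(a)⇒(b).** Since descent morphisms are stable under pullback, it suffices to consider p itself. Suppose p⁻¹S is closed, with open complement u. The two preimages of u in X ×_Y X agree. Since p is a regular epimorphism, u = p⁻¹v for some open v. Then S and the closed complement of v have the same preimage, so they are equal.

**(c)⇒(a).** Test 1 is inherited by pullbacks, so it suffices to show that p is a regular epimorphism. That is, we must show that

𝒪Y → 𝒪X ⇉ 𝒪(X ×_Y X)

is an equaliser. Pass to an adequate extension. By Proposition 6, p^G satisfies (L₁), so it is a surjective quotient map of spaces.

If p⁻¹v = p⁻¹v′, then v^G = v′^G, so v = v′. If the two preimages of u ∈ 𝒪X agree, then u^G is a saturated open set, and hence the preimage of an open of Y^G. Now apply Lemma 7. ∎

### Proof of Theorem B

**(a)⇒(b).** Again it suffices to consider p itself.

*Locally closed sublocales.* Suppose p⁻¹S is locally closed, and hence exponentiable over X. Exponentiability descends along effective descent morphisms (see [To, Proposition 6.1]); we recall the argument.

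Pullback functors preserve exponentials. So for any A → Y, the exponential (p\*A)^{p\*S} inherits a descent datum, and with this datum it is the exponential in the category of descent data. That category is equivalent to **Loc**/Y. Thus S is exponentiable over Y, and so it is locally closed by [N1].

*Complemented sublocales.* Suppose p⁻¹S has a complement C. The two preimages of C in X ×_Y X are complements of the same sublocale, so they agree. Thus C is a descent datum, and C ≅ X ×_Y Z over X for some m: Z → Y.

We claim that m is a sublocale inclusion. Pass to an extension adequate for X, Y and Z. By Theorem A and Proposition 6, p^G satisfies (L₁). Suppose m^G z_n → m^G z. Every subsequence has a further subsequence, indexed by n_j, whose image in Y^G lifts to a sequence x_j → x. Since C^G is a subspace of X^G, we get (x_j, z_{n_j}) → (x,z) in C^G. It follows that z_n → z.

So Z^G has the topology induced by m^G. By Lemma 7, m⁻¹: 𝒪Y → 𝒪Z is surjective, which proves the claim.

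Now S ∧ Z and S ∨ Z pull back to ∅ and X. Pullback along p is injective on sublocales, so Z is a complement of S.

**(c)⇒(a).** Since (L₂) implies (L₁), Proposition 6 and Theorem A show that p is a descent morphism. Hence, for every locale T, the comparison functor

Φ_T: **Loc**/(T × Y) → {descent data for T × p}

is fully faithful. These functors commute with pullback along maps T′ → T.

Let E be any descent datum for p, and choose B adequate for X, Y and E. By Propositions 6 and 5, B forces E^G to be effective. By the maximum principle and (F), there is Z′ → B × Y with

Φ_B(Z′) ≅ B × E.

The right-hand side carries a canonical descent datum for B → 1. This is an isomorphism between its two pullbacks over B², satisfying the unit condition over B and the cocycle condition over B³. Since Φ_B, Φ_{B²} and Φ_{B³} are fully faithful, it comes from a descent datum on Z′ for the open surjection B × Y → Y. By [JT], this datum is isomorphic to B × Z for some Z → Y.

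We now have an isomorphism B × (X ×_Y Z) ≅ B × E that respects the descent data for B × X → X. It therefore descends to an isomorphism X ×_Y Z ≅ E over X. This isomorphism respects the actions of X ×_Y X, because it does so after taking the product with B. Hence E is effective. ∎

## 7. Proof of Theorem C

### Part 1

The statements about **Loc** follow from Theorems A and B and Proposition 6.

If p is a descent morphism in **Top**, its pullback along any f: K → Y is a quotient map. So the preimage of D₁ is not closed, and Lemma 3 gives (L₁).

Conversely, assume (L₁). We verify the Day–Kelly criterion [DK]: every open cover of a fibre p⁻¹(y) has a finite subfamily whose images cover a neighbourhood of y. If this fails, second countability gives an increasing open cover (U_n) of the fibre and points y_n ∉ p(U_n) converging to y. No subsequence of (y_n) lifts, contradicting (L₁).

Proposition 4 now shows that (L₂) implies effective descent in **Top**. Conversely, the exponentiability argument of Section 6, with [N2], shows that effective descent maps in **Top** stably reflect locally closed subspaces. Lemma 3 then gives (L₂).

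### Part 2

We use the following criterion.

(∗∗) *If every continuous f: K → Y lifts to X on some nonempty open subset of K, then (L_∞) holds.*

Indeed, that open set contains the image of a map h(a) = s ∪ {n + k : k ∈ a} with s ⊆ {0, …, n−1}, and h⁻¹(Fin) = Fin.

*(L_∞) without (L₂).* We use a standard finite example (compare [JS]). Let Y be the chain 0 < 1 < 2 with the topology of upper sets, and let X be the sum of its three two-element subchains. Then (L₁) holds and (L₂) fails. A continuous f: K → Y is constant on the open set where it takes its largest value, so (∗∗) gives (L_∞).

*(L₂) without (L_∞).* Let K_n = {a ∈ K : |a| ≤ n}, a countable compact space. For I ⊆ {0,1,2}, put

A_I = {a ∈ K₂ : |a| ∈ I},  M_I = {t ∈ C(K₂, K) : t⁻¹(Fin) = A_I}.

Each M_I is a Borel subset of the Polish space C(K₂, K), so it admits a finer Polish topology [Ke, 13.1]. Fix such topologies and define

M = ⨆_I (M_I × K₂),  ρ: M → K,  ρ(t,a) = t(a).

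Given y_{n,m} → y_n → y in K, thin out each row and then the set of rows, so that membership in Fin is constant on each of the three levels. The map (∗) then restricts to an element t of some M_I. The points (t,{n,m}) → (t,{n}) → (t,∅) form a lift, so ρ satisfies (L₂).

However, ρ⁻¹(Fin) = ⨆_I (M_I × A_I) is G_δ. So (L_∞) fails for f = id.

### Part 3

Given a family of descent morphisms, choose an extension that is adequate for all the locales involved and makes the index set countable. There each factor satisfies (L₁). A diagonal subsequence argument gives (L₁) for the product; in each coordinate, the finitely many missing lifts are supplied by surjectivity. Proposition 6 and Theorem A show that the product is a descent morphism.

For the second statement, let a ∈ Fin and define

p_a: (K ∖ {a}) ⊔ M → K

using the inclusion and ρ. This map satisfies (L₂) because ρ does. A continuous f: K → K is either constant with value a, and so lifts, or it lifts on the nonempty open set f⁻¹(K ∖ {a}). By (∗∗), each p_a is of effective descent in **Loc**.

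Let P → K be the pullback of ∏_a p_a along the diagonal K → K^Fin, and let P_fin be the preimage of Fin. Let O_a ⊆ P be the clopen set where the a-th coordinate lies in M.

Every point over a lies in O_a, so the sets O_a cover P_fin. Each P_fin ∩ O_a is G_δ, because ρ⁻¹(Fin) is. After making the O_a disjoint, we see that P_fin is a union of G_δ sets lying in pairwise disjoint open sets. Hence P_fin is G_δ. By Lemmas 1 and 3, the product fails (L_∞), so it is not of effective descent.

### Part 4

Both properties are Π¹₂ by Lemma 3. For hardness, let A ⊆ K be any Π¹₂ set. We construct a fixed map of Polish spaces N → Y and a closed set W ⊆ K × N. The restriction p_s: W_s → Y to the section at s will be of effective descent when s ∈ A, and will not be a descent morphism when s ∉ A.

Choose a closed F ⊆ K × K × ω^ω such that

s ∈ A ⇔ ∀y ∃w (s,y,w) ∈ F.

Put Y = K × K₁ and

N = (K × {∅}) ⊔ (K × D₁) ⊔ (C(K₂, Y) × (ω^ω)^{K₂} × K₂).

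Map the first two summands to Y by inclusion, and the third by (t,w,a) ↦ t(a). Let W_s consist of the first two summands together with those (t,w,a) such that (s, pr₁t(b), w_b) ∈ F for every b ∈ K₂.

The first two summands are a closed subset of Y and its open complement. By (∗∗), every p_s satisfies (L_∞).

If s ∈ A, then every t has a suitable w. So (∗) gives (L₂), and p_s is of effective descent.

If s ∉ A, choose y with no witness w. The points (y,{n}) lift only to the second summand, and their limit (y,∅) lifts only to the first. So (L₁) fails. ∎

## 8. Relations with open cones

Let R ⊆ X × X be a sublocale whose projections s and t are open. Its *cones* are ↑U = t_! s⁻¹U and ↓V = s_! t⁻¹V. In [vdS, §§6–7], the cones generate a relation R^♯ ⊇ R. It is the sublocale of X × X given by the relations

U ⊗ V ≤ ↓V ⊗ ↑U.

The fixed points of van der Schaaf's adjunction are the relations with R = R^♯. If R is an equivalence relation, then R^♯ is the kernel pair of X → X/R [vdS, §9.1].

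**Theorem D.** Work in any extension adequate for X and R; no extension is needed if they are quasi-Polish. Then R is a fixed point iff R^G contains every pair (x,y) such that

y ∈ cl{y′ : (x,y′) ∈ R^G} and x ∈ cl{x′ : (x′,y) ∈ R^G}.

An equivalence relation with open cones is effective iff distinct classes of R^G have distinct closures.

*Proof.* Since the cones are monotone, it suffices to impose the defining relations for U and V in a base. So (R^♯)^G is countably presented, and it is the subspace of pairs satisfying those relations.

The map s: t⁻¹V → ↓V is an open surjection. By Theorem A and Proposition 6, it is surjective on points in the extension. Hence (↓V)^G is the set of points that are R^G-related to some point of V^G. The symmetric statement holds for ↑U.

The relations therefore say that every basic neighbourhood of y meets {y′ : (x,y′) ∈ R^G}, and every basic neighbourhood of x meets {x′ : (x′,y) ∈ R^G}. So (R^♯)^G is exactly the set of pairs in the statement. Finally, R = R^♯ iff R^G = (R^♯)^G.

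For an equivalence relation, saturations of open sets are open, so closures of classes are saturated. The two conditions then say that the classes of x and y have the same closure. ∎

If R is closed, the classes of R^G are closed, and we recover Kock's theorem in its classical form.
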